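\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Mild mixing and shifts of $\Delta^*$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the measure preserving systems in which all sets of times of fat intersection are shifts of $\Delta^*$-sets. Translating this property into the language of weak limits of powers of the Koopman operator, we settle its place in the mixing hierarchy of Bergelson and Downarowicz.
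\begin{enumerate}
\item The property does not follow from mild mixing. We construct a mildly mixing system with a set of times of fat intersection no shift of which is a $\Delta^*$-set, or an $\IP_r^*$-set for any $r$.
\item Among weakly mixing systems, the property does not imply mild mixing. We construct a rigid weakly mixing system in which every set of times of fat intersection is even a shift of a $\Delta_r^*$-set for some $r$.
\end{enumerate}
We also give a spectral characterization of the systems all of whose Cartesian powers have the property.
\end{abstract}

\maketitle

Mixing properties of a measure preserving system can be recognized from the combinatorial size of its sets of return times. This point of view goes back to Furstenberg \cite{F}, and it has been developed by Bergelson, Downarowicz, Kuang, Ye, Zelada and others \cite{BD,KY,BZ}.

By a \emph{system} we mean an invertible measure preserving transformation $T$ of a standard probability space $(X,\cB,\mu)$. For $A,B\in\cB$ and $\eps>0$, the \emph{set of times of fat intersection} \cite{BD} is
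$$R^\eps_{A,B}=\{n\in\Z:\mu(A\cap T^nB)>\mu(A)\mu(B)-\eps\}.$$

A set $E\subseteq\Z$ is a \emph{$\Delta$-set} if it contains $\{s_j-s_i:i<j\}$ for some infinite sequence $(s_i)$ of distinct integers. It is an \emph{$\IP$-set} if it contains all nonempty finite sums of terms of some infinite sequence of nonzero integers. Using sequences of length $r$ instead, we obtain \emph{$\Delta_r$-sets} and \emph{$\IP_r$-sets}. A set which meets every $\Delta$-set is a \emph{$\Delta^*$-set}, and $\Delta_r^*$-sets, $\IP^*$-sets and $\IP_r^*$-sets are defined in the same way. Every $\Delta_r^*$-set is a $\Delta^*$-set, and every $\Delta^*$-set is an $\IP^*$-set.

We say that a system has \emph{property $\Delta^*_+$} if for all $A,B\in\cB$ and $\eps>0$ there is $k\in\Z$ such that $R^\eps_{A,B}-k$ is a $\Delta^*$-set. \emph{Property $\IP^*_+$} is defined analogously.

The \emph{Koopman operator} of a system is given by $Uf=f\circ T^{-1}$, so that $\mu(A\cap T^nB)=\langle U^n1_B,1_A\rangle$. A function $f\in L^2(\mu)$ is \emph{rigid} if $U^{n_i}f\to f$ for some sequence $n_i\to\infty$. A system is \emph{rigid} if one such sequence works for all $f$, and it is \emph{mildly mixing} \cite{FW} if only constant functions are rigid. Mild mixing lies between weak mixing and mixing.

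\smallskip

When no shift is allowed, the situation is well understood. All the sets $R^\eps_{A,B}$ are $\IP^*$-sets exactly when the system is mildly mixing, and they are all $\Delta^*$-sets exactly when it is mixing (see \cite{BD}, and also \cite{F,KY}). Shifts lead to new classes of systems. In 2008, Bergelson and Downarowicz \cite{BD} showed that some weakly mixing systems fail property $\IP^*_+$, and that some weakly mixing systems have it without being mildly mixing.

The position of property $\Delta^*_+$ was left open there. It holds for mixing systems and for ergodic systems with discrete spectrum, and it implies property $\IP^*_+$. So two questions remain. Does every mildly mixing system have property $\Delta^*_+$? Can a weakly mixing system have this property without being mixing?

\smallskip

In Section~\ref{sec:limits} we turn property $\Delta^*_+$ into a condition on weak limits of the powers of $U$. This gives a sufficient condition for all ergodic systems (Theorem~\ref{thm:sufficient}). It also gives a necessary and sufficient condition for the property to hold in all Cartesian powers (Theorem~\ref{thm:powers}).

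In Section~\ref{sec:rigid} we answer the second question in the affirmative, both with a rigid system and with a mildly mixing one. In these examples the sets $R^\eps_{A,B}$ are shifts of $\Delta_r^*$-sets. This strengthens the theorem of Bergelson and Downarowicz, whose conclusion was property $\IP^*_+$.

In Section~\ref{sec:mild} we answer the first question in the negative. The counterexample can be taken as close to mixing as we wish: for any prescribed $\theta>0$, its correlations on functions of mean zero and norm one are asymptotically at most $\theta$.

\section{Difference sets and weak limits of powers}
\label{sec:limits}

We write $L^2_0$ for the space of functions in $L^2(\mu)$ of mean zero. Let $\cW$ be the closure of $\{U^n:n\in\Z\}$ in the weak operator topology. It is a compact metrizable space. Its elements are contractions which commute with $U$, fix the constants, preserve $L^2_0$, and map real functions to real functions. Let $\cW_\infty$ be the set of limits of sequences $(U^{s_i})$ with distinct $s_i$, and let
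$$\cW^+=\{V\in\cW:\langle Vh,h\rangle\geq0\text{ for every }h\in L^2(\mu)\}.$$

We begin with two lemmas, one for infinite difference sets and one for finite ones. The iterated limit in the first of them is the familiar device behind the $\Delta^*$ characterization of mixing (compare \cite{KY,BD,BZ}).

\begin{lemma}
\label{lem:infinite}
Let $f,g\in L^2(\mu)$ be real-valued and let $a\in\R$.
\begin{enumerate}
\item If $\{n:\langle U^nf,g\rangle\leq a\}$ is a $\Delta$-set, then $\langle Vf,Vg\rangle\leq a$ for some $V\in\cW_\infty$.
\item If $\langle Vf,Vg\rangle<a$ for some $V\in\cW_\infty$, then $\{n:\langle U^nf,g\rangle<a\}$ is a $\Delta$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U^{s_i}\to V$ weakly, then
\begin{equation}
\label{eq:double}
\lim_{i}\lim_{j}\langle U^{s_j-s_i}f,g\rangle=\lim_i\langle Vf,U^{s_i}g\rangle=\langle Vf,Vg\rangle.
\end{equation}

(1) Take a sequence $(s_i)$ whose differences lie in the given set. Pass to a subsequence along which $U^{s_i}$ converges weakly, and apply \eqref{eq:double}.

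(2) Let $U^{s_i}\to V$ with distinct $s_i$. After discarding finitely many terms, we have $\langle Vf,U^{s_i}g\rangle<a$ for all $i$. Then for each $i$ the inequality $\langle U^{s_j-s_i}f,g\rangle<a$ holds for all sufficiently large $j$. Hence we can choose recursively a subsequence on which it holds whenever $i<j$.
\end{proof}

\begin{lemma}
\label{lem:finite}
Let $f,g\in L^2(\mu)$ be real-valued and let $a\in\R$. If the set $E=\{n:\langle U^nf,g\rangle\leq a\}$ is a $\Delta_r$-set for every $r$, then $\langle Vf,g\rangle\leq a$ for some $V\in\cW^+$.
\end{lemma}

\begin{proof}
Fix a metric on $\cW$. Given $m$, partition $\cW$ into finitely many sets of diameter less than $1/m$. By the finite Ramsey theorem there are integers $s^m_1,\dots,s^m_{2m}$ such that all differences $s^m_j-s^m_i$ with $i<j$ belong to $E$, and all the operators $U^{s^m_j-s^m_i}$ with $i<j$ belong to one cell of the partition. By compactness, along a subsequence of $m$'s these operators converge to some $V\in\cW$, uniformly in $i<j$. Clearly $\langle Vf,g\rangle\leq a$.

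It remains to check that $V\in\cW^+$. Fix $h\in L^2(\mu)$, put $z=\langle Vh,h\rangle$, and let
$$p_m=\frac1m\sum_{i=1}^{m}U^{s^m_i}h,\qquad q_m=\frac1m\sum_{j=m+1}^{2m}U^{s^m_j}h.$$
Along our subsequence, $\langle U^{s^m_j}h,U^{s^m_i}h\rangle\to z$ uniformly in $i<j$. Expanding the inner products, we get
$$\|p_m\|^2\to\operatorname{Re}z,\qquad\|q_m\|^2\to\operatorname{Re}z,\qquad\langle q_m,p_m\rangle\to z.$$
The Cauchy--Schwarz inequality gives $|z|\leq\operatorname{Re}z$, that is, $z\geq0$.
\end{proof}

Recall that a set of integers is \emph{syndetic} if it has bounded gaps. It has \emph{Banach density zero} if its relative size in intervals tends to zero as the length of the intervals tends to infinity. We can now prove our sufficient condition.

\begin{theorem}
\label{thm:sufficient}
Suppose that $T$ is ergodic and that for every $f\in L^2(\mu)$ the set $\{Vf:V\in\cW^+\}$ is relatively compact in norm. Then for all $A,B\in\cB$ and $\eps>0$ the set
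$$K=\{k\in\Z:R^\eps_{A,B}-k\text{ is a $\Delta_r^*$-set for some }r\}$$
is syndetic. In particular, $T$ has property $\Delta^*_+$. If $T$ is moreover weakly mixing, then $\Z\setminus K$ has Banach density zero.
\end{theorem}

\begin{proof}
Write $L^2(\mu)=H_d\oplus H_c$, where $H_d$ is the closed span of the eigenfunctions of $U$. Decompose $f=1_B$ and $g=1_A$ accordingly as $f_d+f_c$ and $g_d+g_c$. All four components are real-valued.

Every $V\in\cW$ preserves $H_d$ and $H_c$, and it multiplies each eigenfunction by a number of modulus one. If $V\in\cW^+$, this number equals $1$, so $V$ is the identity on $H_d$. Thus
\begin{equation}
\label{eq:split}
\langle VU^kf,g\rangle=\langle U^kf_d,g_d\rangle+\langle U^kVf_c,g_c\rangle\qquad(V\in\cW^+,\ k\in\Z).
\end{equation}

The sequence $\langle U^kf_d,g_d\rangle$ is real and almost periodic. By ergodicity its mean value is $\mu(A)\mu(B)$. Consequently the set
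$$K_1=\{k:\langle U^kf_d,g_d\rangle>\mu(A)\mu(B)-\eps/2\}$$
is syndetic. If $T$ is weakly mixing, then $K_1=\Z$.

For $h\in H_c$ the spectral measure of the pair $(h,g_c)$ has no atoms. By Wiener's lemma, $|\langle U^kh,g_c\rangle|<\eps/4$ for all $k$ outside a set of Banach density zero. Apply this to each element of a finite $\eps/4$-net of $\{Vf_c:V\in\cW^+\}$. As $\|g_c\|\leq1$, the complement of
$$K_2=\{k:|\langle U^kVf_c,g_c\rangle|<\eps/2\text{ for all }V\in\cW^+\}$$
has Banach density zero. Therefore $K_1\cap K_2$ is syndetic, and it suffices to show that $K_1\cap K_2\subseteq K$.

Let $k\in K_1\cap K_2$. By \eqref{eq:split} we have $\langle VU^kf,g\rangle>\mu(A)\mu(B)-\eps$ for all $V\in\cW^+$. Lemma~\ref{lem:finite}, applied to $U^kf$ and $g$, yields $r$ such that
$$\{n:\langle U^{n+k}f,g\rangle\leq\mu(A)\mu(B)-\eps\}$$
is not a $\Delta_r$-set. This set is the complement of $R^\eps_{A,B}-k$, so $k\in K$.
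\end{proof}

Property $\Delta^*_+$ involves only a one-sided inequality, and only one pair of sets at a time. Both restrictions disappear when we pass to Cartesian powers, and this leads to a characterization in terms of the Koopman operator alone.

Here and in Section~\ref{sec:mild} we use Sheppard's classical formula: if $Z_1,Z_2$ are jointly Gaussian with mean $0$, variance $1$ and covariance $c$, then
\begin{equation}
\label{eq:sheppard}
\mathbb{P}(Z_1>0,\ Z_2\leq0)=\frac14-\frac{\arcsin c}{2\pi}.
\end{equation}
For $c\geq0$, the right-hand side is at most $\frac14-\frac{c}{2\pi}$.

\begin{theorem}
\label{thm:powers}
For every system the following are equivalent.
\begin{enumerate}
\item For each $d\geq1$, the Cartesian power $T_d=T\times\dots\times T$ acting on $(X^d,\mu^d)$ has property $\Delta^*_+$.
\item For each finite set $F\subseteq L^2_0$ and each $\eps>0$ there is $k\in\Z$ such that
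$$|\langle U^kVf,Vg\rangle|<\eps\qquad\text{for all }f,g\in F\text{ and }V\in\cW_\infty.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The Koopman operator of $T_d$ is $U_d=U^{\otimes d}$. By passing to subsequences, we see that the weak limits of $U_d^{s_i}$ along distinct $s_i$ are exactly the operators $V^{\otimes d}$ with $V\in\cW_\infty$.

$(2)\implies(1)$
Fix measurable $A,B\subseteq X^d$ and $\eps>0$. Put $\varphi=1_B-\mu^d(B)$ and $\gamma=1_A-\mu^d(A)$. Take an orthonormal basis of $L^2(\mu)$ which contains the constant $1$. We can approximate $\varphi$ and $\gamma$ in norm by finite linear combinations of tensor products of basis vectors, in each of which some factor differs from $1$. Let $F$ consist of the nonconstant basis vectors that occur in these approximations.

For two such tensor products and $W=V^{\otimes d}$ we have
$$\langle U_d^kW(f_1\otimes\dots\otimes f_d),W(g_1\otimes\dots\otimes g_d)\rangle=\prod_{i=1}^d\langle U^kVf_i,Vg_i\rangle.$$
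All the factors have modulus at most $1$. Choose $i$ with $f_i\in F$. Then either $g_i=1$ and the $i$-th factor vanishes, or $g_i\in F$ and the $i$-th factor is controlled by (2).

All the operators involved are contractions. So a sufficiently good approximation, followed by (2) with a sufficiently small parameter, gives $k$ such that $|\langle U_d^kW\varphi,W\gamma\rangle|<\eps$ for all $W=V^{\otimes d}$ with $V\in\cW_\infty$. This implies
$$\langle WU_d^k1_B,W1_A\rangle>\mu^d(A)\mu^d(B)-\eps$$
for all these $W$. By Lemma~\ref{lem:infinite}(1), the complement of $R^\eps_{A,B}-k$ is not a $\Delta$-set.

$(1)\implies(2)$
By linearity and approximation, we may assume that $F$ is nonempty and consists of bounded real functions of mean zero and norm one. List $F\times F$ as $(f_1,g_1),\dots,(f_p,g_p)$, and define functions on $X^{2p}$ by
$$\varphi=\frac1{\sqrt p}\sum_{i=1}^pf_i(x_{2i-1})f_i(x_{2i}),\qquad
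\gamma=\frac1{\sqrt p}\sum_{i=1}^pg_i(x_{2i-1})g_i(x_{2i}).$$
They are bounded and have mean zero and norm one. Summands with different indices depend on different coordinates, so
$$c(n):=\langle U_{2p}^n\varphi,\gamma\rangle=\frac1p\sum_{i=1}^p\langle U^nf_i,g_i\rangle^2\in[0,1].$$

For $N\geq1$ let $d=2pN$. In $X^d=(X^{2p})^N$ consider the sets
$$B_N=\Big\{(y_l):\sum_{l=1}^N\varphi(y_l)>0\Big\},\qquad A_N=\Big\{(y_l):\sum_{l=1}^N\gamma(y_l)\leq0\Big\}.$$
By the central limit theorem their measures tend to $1/2$. We claim that
\begin{equation}
\label{eq:clt}
\sup_{n\in\Z}\left|\mu^d(A_N\cap T_d^nB_N)-\frac14+\frac{\arcsin c(n)}{2\pi}\right|\longrightarrow0\qquad(N\to\infty).
\end{equation}

Indeed, let $(n_N)$ be any sequence of integers, and pass to a subsequence along which $c(n_N)\to c$. For each $N$, the vectors $((U_{2p}^{n_N}\varphi)(y_l),\gamma(y_l))$ with $l\leq N$ are independent and identically distributed. They are bounded uniformly in $N$, and they have mean zero, variances one and covariance $c(n_N)$. By the central limit theorem for triangular arrays, their normalized sums converge in distribution to a Gaussian pair with covariance $c$. The limit law gives measure zero to both coordinate axes, even if $c=1$. Hence \eqref{eq:clt} follows from \eqref{eq:sheppard}.

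Choose $\eta>0$ with $4\pi\eta p<\eps^2$. By \eqref{eq:clt} there is $N$ such that
$$\mu^d(A_N\cap T_d^nB_N)-\mu^d(A_N)\mu^d(B_N)\leq\eta-\frac{c(n)}{2\pi}\qquad\text{for all }n.$$
Thus $c(n)<4\pi\eta$ for every $n\in R^\eta_{A_N,B_N}$. By (1) there is $k$ such that $\{n:c(n+k)>4\pi\eta\}$ is not a $\Delta$-set. Apply Lemma~\ref{lem:infinite}(2) to the system $T_{2p}$ and the functions $-U_{2p}^k\varphi$ and $\gamma$. For every $V\in\cW_\infty$ and $W=V^{\otimes2p}$ we obtain
$$\frac1p\sum_{i=1}^p\langle U^kVf_i,Vg_i\rangle^2=\langle U_{2p}^kW\varphi,W\gamma\rangle\leq4\pi\eta<\frac{\eps^2}{p}.$$
This proves (2).
\end{proof}

\begin{corollary}
\label{cor:powers}
If a weakly mixing system satisfies the compactness assumption of Theorem~\ref{thm:sufficient}, then all its Cartesian powers have property $\Delta^*_+$.
\end{corollary}

\begin{proof}
Let $V\in\cW_\infty$. The computation \eqref{eq:double} shows that $V^*V$ is an iterated weak limit of powers of $U$, so $V^*V\in\cW^+$. Moreover $\langle U^kVf,Vg\rangle=\langle U^kV^*Vf,g\rangle$. Since $H_c=L^2_0$, the argument used for the set $K_2$ above shows that the inequalities in Theorem~\ref{thm:powers}(2) hold for all $k$ outside a set of Banach density zero.
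\end{proof}

\section{Rigid systems can have property $\Delta^*_+$}
\label{sec:rigid}

All our examples are Gaussian, so we recall the facts we need about such systems (see \cite[Chapters 8 and 14]{CFS}). Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. Let $\sigma$ be a symmetric nonatomic probability measure on $\T$, and write $\widehat\sigma(n)=\int e(nx)\,d\sigma$.

The \emph{Gaussian system} $G_\sigma$ is the shift on $\R^\Z$, equipped with the law of the centered Gaussian process $(Z_n)$ with $\mathbb{E}Z_mZ_n=\widehat\sigma(n-m)$. This system is weakly mixing. Its $L^2$ space is an orthogonal sum $\bigoplus_{m\geq0}H_m$ of invariant subspaces, where $H_0$ consists of the constants. The space $H_1$ can be identified with $L^2(\sigma)$, on which $U$ acts as multiplication by $e(x)$. The space $H_m$ is the $m$-th symmetric tensor power of $H_1$, with the corresponding action of $U$.

Suppose that $U^{n_i}\to V$ weakly. Then $e(n_ix)$ converges weak$^*$ in $L^\infty(\sigma)$ to a function $\psi$, and $V$ acts on $H_m$ as the $m$-th tensor power of multiplication by $\psi$. In particular,
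\begin{equation}
\label{eq:norm}
\|Vf\|\leq\|\psi\|_\infty\|f\|\qquad(f\in L^2_0).
\end{equation}

We call $\sigma$ a \emph{coin-tossing measure} if it is the law of $S=\sum_{j\geq1}\xi_j\bmod1$, where the $\xi_j$ are independent symmetric real random variables, each taking finitely many values, and $\sum_j\|\xi_j\|_\infty<\infty$.

The next lemma is a classical consequence of the zero-one law. We include its short proof.

\begin{lemma}[{Compare \cite{BM,HMP}}]
\label{lem:modulus}
Let $\sigma$ be a coin-tossing measure. If $e(n_ix)\to\psi$ weak$^*$ in $L^\infty(\sigma)$, then $|\psi|$ is constant $\sigma$-almost everywhere.
\end{lemma}

\begin{proof}
Conditioning on $S$, we see that $e(n_iS)\to\psi(S)$ weakly in the $L^2$ space of the underlying probability space. Fix $J$. The sum $\xi_1+\dots+\xi_J$ takes finitely many values. So along a subsequence, $e(n_i(\xi_1+\dots+\xi_J))$ converges uniformly to a random variable $\chi$ of modulus one. Along this subsequence
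$$e\Big(n_i\sum_{j>J}\xi_j\Big)\longrightarrow\overline\chi\,\psi(S)\quad\text{weakly.}$$
Therefore $|\psi(S)|=|\overline\chi\,\psi(S)|$ agrees almost surely with a function of $(\xi_j)_{j>J}$. This holds for every $J$, so Kolmogorov's zero-one law applies.
\end{proof}

\begin{proposition}
\label{prop:coin}
If $\sigma$ is a nonatomic coin-tossing measure, then $G_\sigma$ satisfies the assumptions of Theorem~\ref{thm:sufficient}.
\end{proposition}

\begin{proof}
Let $V\in\cW^+$, and let $\psi$ be the corresponding function. Since $V$ is positive semidefinite on $H_1$, we have $\psi\geq0$. By Lemma~\ref{lem:modulus}, $\psi$ is a constant $t\in[0,1]$. Hence $V$ acts on $H_m$ as multiplication by $t^m$.

Let $f=\sum_mf_m$ with $f_m\in H_m$. The map $t\mapsto\sum_mt^mf_m$ is continuous from $[0,1]$ to $L^2$. Its range is compact and contains $\{Vf:V\in\cW^+\}$.
\end{proof}

\begin{example}
\label{ex:rigid}
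Let $\xi_j=\pm3^{-j^2}$, with equal probabilities. Different choices of signs give different sums in $(-1/2,1/2)$, so $\sigma$ is nonatomic. For $q_j=3^{j^2}$, the distance from $q_jS$ to the nearest integer is at most $\sum_{l>j}3^{j^2-l^2}$, which tends to $0$. Thus $e(q_jx)\to1$ in $L^2(\sigma)$, and $U^{q_j}f\to f$ for every $f$. So $G_\sigma$ is rigid and weakly mixing.
\end{example}

\begin{example}
\label{ex:cantor}
Let $\xi_j=\pm3^{-j}$, with equal probabilities. Each point of $\T$ comes from at most two choices of signs, so $\sigma$ is nonatomic. We have
$$\widehat\sigma(n)=\prod_{j\geq1}\cos(2\pi n/3^j).$$
As $\widehat\sigma(3^m)=\widehat\sigma(1)\neq0$ for all $m\geq0$, the system $G_\sigma$ is not mixing. If $n\neq0$ and $3^v$ is the largest power of $3$ dividing $n$, then the factor with $j=v+1$ equals $-1/2$. Hence $|\widehat\sigma(n)|\leq1/2$ for all $n\neq0$.

We check that $G_\sigma$ is mildly mixing. Suppose that $0\neq f\in L^2_0$ is rigid along an increasing sequence $(n_i)$. We may assume that $U^{n_i}\to V$ weakly, and then $Vf=f$. By \eqref{eq:norm} and Lemma~\ref{lem:modulus}, $|\psi|=1$ almost everywhere. So $e(n_ix)\to\psi$ in the norm of $L^2(\sigma)$. This gives $\widehat\sigma(n_{i+1}-n_i)\to1$, a contradiction.
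\end{example}

Proposition~\ref{prop:coin}, Theorem~\ref{thm:sufficient} and Corollary~\ref{cor:powers} apply to both examples and give the following answer to the second question.

\begin{corollary}
\label{cor:positive}
There is a rigid weakly mixing system, and there is a mildly mixing system which is not mixing, with the following properties.
\begin{enumerate}
\item For all $A,B$ and $\eps>0$, and for all $k$ outside a set of Banach density zero, $R^\eps_{A,B}-k$ is a $\Delta_r^*$-set for some $r$.
\item All Cartesian powers of the system have property $\Delta^*_+$.
\end{enumerate}
\end{corollary}

\section{A mildly mixing system without property $\Delta^*_+$}
\label{sec:mild}

The examples of the previous section have very few positive semidefinite weak limits. To defeat every shift $k$, we now need a system with many of them, including one whose multiplier is large at the frequency $k$. At the same time, mild mixing has to be preserved. We achieve both with a variant of the classical Riesz product (for which see \cite{HMP}), in which the coefficients are replaced by slowly oscillating functions.

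\begin{lemma}
\label{lem:riesz}
For every $0<\theta<1$ there is a symmetric probability measure $\sigma$ on $\T$ with the following properties.
\begin{enumerate}
\item For every $g\in L^1(\sigma)$,
$$\limsup_{|n|\to\infty}\left|\int e(nx)g(x)\,d\sigma\right|\leq\theta\int|g|\,d\sigma.$$
\item For every $k\in\Z$, the set $\{n:\widehat\sigma(k+n)\geq\theta^2/32\}$ is a $\Delta$-set, and it contains arbitrarily long progressions $\{q,2q,\dots,mq\}$ with $q\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sequence $(k_j)_{j\geq1}$ in which every integer occurs infinitely often. Put
$$w_j(x)=\frac\theta2\,(1+\cos2\pi k_jx),\qquad F_j(x)=\sum_{|i|<2j}c_{j,i}\,e(ix),\qquad c_{j,i}=1-\frac{|i|}{2j}.$$
Then $0\leq w_j\leq\theta$, the Fourier coefficients of $w_j$ are nonnegative, and
\begin{equation}
\label{eq:w}
\widehat{w_j}(0)\geq\theta/2,\qquad\widehat{w_j}(k_j)\geq\theta/4.
\end{equation}
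The function $F_j$ is a Fej\'er kernel, so $F_j\geq0$. Also $c_{j,i}\geq1/2$ for $|i|\leq j$.

We define recursively integers $n_1<n_2<\cdots$ and trigonometric polynomials $P_j$ and $Q_j$. Start with $Q_0=1$. Given $Q_{j-1}$, choose
\begin{equation}
\label{eq:growth}
n_j>2(\deg Q_{j-1}+|k_j|+j)
\end{equation}
and let
$$P_j(x)=1+w_j(x)\big(F_j(n_jx)-1\big),\qquad Q_j=Q_{j-1}P_j.$$
Each $P_j$ is even, satisfies $P_j\geq1-\theta>0$, and has nonnegative Fourier coefficients. We have
\begin{equation}
\label{eq:increment}
Q_j-Q_{j-1}=Q_{j-1}w_j\sum_{0<|i|<2j}c_{j,i}\,e(in_jx).
\end{equation}
By \eqref{eq:growth}, all frequencies on the right-hand side exceed $n_j/2+j$ in absolute value. It follows that $\int Q_j\,dx=1$ for all $j$, and that each Fourier coefficient of $Q_j$ is eventually constant in $j$. Hence the measures $Q_j\,dx$ converge weak$^*$ to a symmetric probability measure $\sigma$, and
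\begin{equation}
\label{eq:stable}
\widehat\sigma(n)=\widehat{Q_j}(n)\qquad\text{whenever }|n|\leq n_{j+1}/2+j.
\end{equation}

\smallskip

(Proof of (1))
Trigonometric polynomials are dense in $L^1(\sigma)$, so we may assume that $g$ is one of them. For large $|n|$, let $j$ be determined by $n_j/2<|n|\leq n_{j+1}/2$. Then $j\to\infty$ as $|n|\to\infty$, so we may assume that $j\geq\deg g$. By \eqref{eq:stable},
$$\int e(nx)g\,d\sigma=\int e(nx)gQ_j\,dx.$$
By \eqref{eq:growth}, both $gQ_{j-1}$ and $h=gQ_{j-1}w_j$ have degree less than $n_j/2$. In particular $\int e(nx)gQ_{j-1}\,dx=0$, and \eqref{eq:increment} gives
$$\int e(nx)g\,d\sigma=\sum_{0<|i|<2j}c_{j,i}\int e\big((n+in_j)x\big)h(x)\,dx.$$
A summand can be nonzero only if $|n+in_j|<n_j/2$, and this holds for at most one $i$. Therefore
$$\left|\int e(nx)g\,d\sigma\right|\leq\int|h|\,dx\leq\theta\int|g|\,Q_{j-1}\,dx.$$
Since $|g|$ is continuous, the last expression tends to $\theta\int|g|\,d\sigma$.

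\smallskip

(Proof of (2))
Each $P_j$ has nonnegative Fourier coefficients and constant term $1$. So the Fourier coefficients of $\sigma$ dominate those of $P_j$, and those of $P_lP_j$ for $l<j$. Fix $k$, and consider the infinite set $J=\{j:k_j=k\}$.

If $j\in J$ and $1\leq i\leq j$, then by \eqref{eq:w}
$$\widehat\sigma(k+in_j)\geq\widehat{P_j}(k+in_j)\geq\widehat{w_j}(k)\,c_{j,i}\geq\frac\theta8\geq\frac{\theta^2}{32}.$$
Thus the set in (2) contains $\{n_j,2n_j,\dots,jn_j\}$ for every $j\in J$.

If $l,j\in J$ and $l<j$, then
$$\widehat\sigma(k+n_j-n_l)\geq\widehat{P_j}(k+n_j)\,\widehat{P_l}(-n_l)\geq\widehat{w_j}(k)\,c_{j,1}\cdot\widehat{w_l}(0)\,c_{l,-1}\geq\frac\theta8\cdot\frac\theta4=\frac{\theta^2}{32}.$$
Thus the set in (2) also contains the differences of the sequence $(n_j)_{j\in J}$.
\end{proof}

\begin{theorem}
\label{thm:mild}
For every $0<\theta<1$ there is a system with the following properties.
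\begin{enumerate}
\item $\limsup_{|n|\to\infty}|\langle U^nf,g\rangle|\leq\theta\|f\|\|g\|$ for all $f,g\in L^2_0$. In particular, the system is mildly mixing.
\item There is a set $A$ of measure $1/2$ such that, for $B=X\setminus A$ and $\eps=\theta^2/(64\pi)$, no shift of $R^\eps_{A,B}$ is a $\Delta^*$-set, and no shift of it is an $\IP_r^*$-set for any $r$. In particular, the system does not have property $\Delta^*_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be given by Lemma~\ref{lem:riesz}. It is nonatomic, because the indicator function of an atom would violate part (1) of that lemma. We show that $G_\sigma$ is as required.

(1) Let $V\in\cW_\infty$, and let $\psi$ be the corresponding function. By Lemma~\ref{lem:riesz}(1) we have $|\int\psi g\,d\sigma|\leq\theta\int|g|\,d\sigma$ for all $g\in L^1(\sigma)$. Hence $\|\psi\|_\infty\leq\theta$, and by \eqref{eq:norm} the restriction of $V$ to $L^2_0$ has norm at most $\theta$. Every sequence of distinct powers of $U$ has a weakly convergent subsequence, so the stated inequality follows. A nonzero rigid function $f\in L^2_0$ would satisfy $\limsup_n|\langle U^nf,f\rangle|=\|f\|^2$. So there is no such function.

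(2) Let $A=\{Z_0\leq0\}$ and $B=\{Z_0>0\}$. If $\widehat\sigma(n)\geq\theta^2/32$, then by \eqref{eq:sheppard}
$$\mu(A\cap T^nB)=\frac14-\frac{\arcsin\widehat\sigma(n)}{2\pi}\leq\frac14-\frac{\theta^2}{64\pi}=\mu(A)\mu(B)-\eps,$$
that is, $n\notin R^\eps_{A,B}$. By Lemma~\ref{lem:riesz}(2), for every $k$ the complement of $R^\eps_{A,B}-k$ is a $\Delta$-set and contains arbitrarily long progressions $\{q,2q,\dots,mq\}$. For $m\geq r$, such a progression contains all finite sums of the constant sequence $(q,\dots,q)$ of length $r$. For $m\geq r(r+1)/2$, it also contains those of the sequence $(q,2q,\dots,rq)$, whose terms are distinct. So this complement is an $\IP_r$-set for every $r$.
\end{proof}

Together with Corollary~\ref{cor:positive}, this determines the relation between property $\Delta^*_+$ and mild mixing.

\begin{corollary}
Among weakly mixing systems which are not mixing, mild mixing and property $\Delta^*_+$ are independent: all four combinations occur. Moreover, property $\Delta^*_+$ is strictly stronger than property $\IP^*_+$.
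\end{corollary}

\begin{proof}
The system of Example~\ref{ex:cantor} has both properties. The system of Example~\ref{ex:rigid} has property $\Delta^*_+$ and is not mildly mixing. The system of Theorem~\ref{thm:mild} is mildly mixing and fails property $\Delta^*_+$. The product of the last two systems is weakly mixing and has neither property, because both properties pass to factors.

Finally, in the system of Theorem~\ref{thm:mild} all the sets $R^\eps_{A,B}$ are $\IP^*$-sets by mild mixing \cite{BD}. So this system has property $\IP^*_+$ but not property $\Delta^*_+$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BD}
V.~Bergelson and T.~Downarowicz, \emph{Large sets of integers and hierarchy of mixing properties of measure preserving systems}, Colloq. Math. \textbf{110} (2008), 117--150.

\bibitem{BZ}
V.~Bergelson and R.~Zelada, \emph{Strongly mixing systems are almost strongly mixing of all orders}, Ergodic Theory Dynam. Systems \textbf{44} (2024).

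\bibitem{BM}
G.~Brown and W.~Moran, \emph{A dichotomy for infinite convolutions of discrete measures}, Proc. Cambridge Philos. Soc. \textbf{73} (1973), 307--316.

\bibitem{CFS}
I.~P. Cornfeld, S.~V. Fomin, and Ya.~G. Sinai, \emph{Ergodic theory}, Grundlehren der mathematischen Wissenschaften, vol.~245, Springer, New York, 1982.

\bibitem{F}
H.~Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, Princeton, NJ, 1981.

\bibitem{FW}
H.~Furstenberg and B.~Weiss, \emph{The finite multipliers of infinite ergodic transformations}, The structure of attractors in dynamical systems, Lecture Notes in Math., vol.~668, Springer, Berlin, 1978, pp.~127--132.

\bibitem{HMP}
B.~Host, J.-F. M\'ela, and F.~Parreau, \emph{Analyse harmonique des mesures}, Ast\'erisque \textbf{135--136} (1986).

\bibitem{KY}
R.~Kuang and X.~Ye, \emph{Mixing via families for measure preserving transformations}, Colloq. Math. \textbf{110} (2008), 151--165.

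\end{thebibliography}

\end{document}
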